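\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{oss}[teo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PSL}{\mathbf{PSL}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Beauville surfaces without real structures]{Beauville surfaces without real structures: short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Catanese and Grunewald stated four main theorems on the existence and the reality of Beauville surfaces. We prove three of them in full by short calculations, which need neither a computer, nor point counting, nor the classification of the subgroups of $\PSL(2,\F_p)$.

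The fourth asserts that certain unmixed Beauville surfaces with alternating group are isomorphic to their conjugates without being real. We show that no such surface exists, and we construct an infinite series with this property from other groups.
\end{abstract}

\maketitle

\section{Introduction}

Beauville \cite{bea} observed that $(\Z/5\Z)^2$ can act freely on a product of two Fermat quintics. His quotient surface led Catanese \cite{cat00} to the following notion.

\begin{df}
A Beauville surface with group $G$ is a rigid surface $S=(C_1\times C_2)/G$, where the curves $C_i$ have genus at least $2$, the finite group $G$ acts freely, and the subgroup $G^0$ preserving the factors acts faithfully on each of them. It is unmixed if $G^0=G$, and mixed otherwise.
\end{df}

The surface $S$ is isomorphic to its conjugate $\bar S$ when it has an antiholomorphic automorphism, and is called \emph{real} when it has an antiholomorphic involution. The first aim of Bauer, Catanese and Grunewald in \cite{bcg} was to find series of Beauville surfaces with $S\not\cong\bar S$, and series with $S\cong\bar S$ but $S$ not real. We treat all four theorems of their introduction, which answer three questions.

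\medskip
\centerline{\it 1. Which groups occur?}

\begin{teo}[{\cite[Theorem 1.3]{bcg}}]\label{sl}
For every prime $p>5$, both $\SL(2,\F_p)$ and $\PSL(2,\F_p)$ are groups of unmixed Beauville surfaces.
\end{teo}

The original proof uses a table of solutions of Diophantine equations, Dickson's list of subgroups, Gr\"obner bases, the Hasse--Weil bound, and a computer search for $p=7,17$. Fuertes and Jones \cite{fj}, and for $\PSL$ also Garion and Penegini \cite{gp}, extended the theorem to prime powers, relying on the theorems of Dickson and Macbeath. Our proof takes two transvections as one generating pair, which is a familiar choice (see \cite{ga,jo}). The simplification lies in the second pair: its eigenvalues are explicit and a short word in it is a transvection, so that both the orders and the generation can be read off.

\medskip
\centerline{\it 2. Can $S$ differ from $\bar S$?}
\smallskip

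In the symmetric group $\SSS_n$ let $\sigma=(1,2,\dots,n)$, $\tau=(1,2)$ and
\begin{equation}\label{perm}
a=(5,4,1)(2,6),\quad c=(1,2,3)(4,\dots,n),\quad a'=\sigma^{-1},\quad c'=\tau\sigma^2 .
\end{equation}

\begin{teo}[{\cite[Theorem 1.4]{bcg}}]\label{sym}
For $n\ge8$ with $n\equiv2\bmod 3$, the pairs $(a,c)$, $(a',c')$ define an unmixed Beauville surface $S\not\cong\bar S$ with group $\SSS_n$.
\end{teo}

\begin{teo}[{\cite[Theorem 1.5]{bcg}}]\label{mix}
Let $H=\SL(2,\F_p)$ for a prime $p$ with $p\equiv3\bmod4$ and $p\equiv1\bmod5$. Let $G=(H\times H)\rtimes\langle t\rangle$, where $t$ has order $4$ and exchanges the factors. Then $G^0=H\times H\times\langle t^2\rangle$ has a generating pair of type $(20,30,5p)$ which defines a mixed Beauville surface $S\not\cong\bar S$ with group $G$.
\end{teo}

For these two theorems the constructions and the obstructions are those of \cite{bcg}, and we only shorten the verifications.

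\medskip
\centerline{\it 3. Must $S$ be real if $S\cong\bar S$?}
\smallskip

Theorem 1.6 of \cite{bcg}, repeated in \cite{bcg2}, claims unmixed counterexamples with group $\AAA_{3p+1}$ for infinitely many primes $p$, the first being $13$. \emph{That statement is false}, so we cannot reprove it. In fact:

\begin{teo}\label{alt}
Let $S$ be an unmixed Beauville surface with group $\AAA_n$, $n\ge7$. If $S\cong\bar S$, then $S$ is real.
\end{teo}

We have not seen this pointed out before. The answer to the question is nevertheless negative, as asserted in \cite{bcg}, and it follows from the same permutations \eqref{perm}.

\begin{teo}\label{four}
Let $n\ge11$ with $n\equiv5\bmod6$, and let $G\le\SSS_n^4$ consist of the quadruples whose entries all have the same sign. There is an unmixed Beauville surface with group $G$ which is isomorphic to its conjugate and is not real.
\end{teo}

The proof of Theorem \ref{alt} is an antiholomorphic version of the description of ${\rm Aut}(S)$ due to Jones and to Fuertes and Gonz\'alez-Diez (see \cite[\S3]{jo}). The use of an antiholomorphic symmetry of order four, as in Theorem \ref{four}, is classical for curves \cite{ea}.

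Section 2 recalls the geometry, and Sections 3 and 4 prove the theorems. The four lemmas on generators which they use are proved, independently of the rest, in Section 5.

\section{Triangular curves and their conjugates}

The material of this section is standard; see \cite{cat00,cat03}. Let $B=\{-1,0,1\}$. The group $\pi_1(\PP^1\setminus B,\infty)$ is free on two loops $\alpha,\gamma$, which run along the real axis and turn once counterclockwise around $-1$ and $1$ respectively. A generating pair $(a,c)$ of a finite group $G$ thus defines a $G$-covering $C(a,c)\to\PP^1$, by $\alpha\mapsto a$, $\gamma\mapsto c$. Two pairs give isomorphic $G$-coverings exactly when they are simultaneously conjugate in $G$, which we denote by $\sim$.

The local monodromies at $-1,0,1$ are the conjugacy classes of $a$, $b:=(ca)^{-1}$ and $c$. The elements of $G$ having a fixed point form the set $\Sigma(a,c)$ of all conjugates of powers of $a,b,c$. The \emph{type} of $(a,c)$ is the triple of orders of $a,c,ac$.

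If $G\neq1$ has two generating pairs with
\begin{equation}\label{free}
\Sigma(a,c)\cap\Sigma(a',c')=\{1\},
\end{equation}
then $S=(C(a,c)\times C(a',c'))/G$ is an unmixed Beauville surface. Indeed the action is free, and $S$ has no nonzero holomorphic $1$-form because both quotient curves are rational. Hence the genera satisfy $(g_1-1)(g_2-1)=|G|\,\chi(\mathcal O_S)>1$, so both are at least $2$. Rigidity holds because each covering has just three branch points \cite{cat00}. Note that it suffices to check \eqref{free} on elements of prime order.

For $\theta\in{\rm Aut}(G)$, a \emph{$\theta$-map} will mean an antiholomorphic isomorphism $f$ such that $fg=\theta(g)f$ for all $g\in G$.

\begin{lem}\label{curve}
Let $C(a,c)$ and $C(a',c')$ have genus at least $2$.

(i) A $\theta$-map $C(a,c)\to C(a',c')$ lies over an antiholomorphic automorphism of $\PP^1$, which permutes $B$ and is determined by this permutation. Moreover $\theta$ sends the local monodromy at each point of $B$ to the inverse of the local monodromy at its image.

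(ii) There is a $\theta$-map over $z\mapsto\bar z$ if and only if $(\theta a,\theta c)\sim(a'^{-1},c'^{-1})$. There is one over $z\mapsto-\bar z$ if and only if $(\theta a,\theta c)\sim(c'^{-1},a'^{-1})$.
\end{lem}

\begin{proof}
A $\theta$-map sends orbits to orbits and stabilizers to stabilizers, and it reverses orientation. This gives (i). The two maps in (ii) send $(\alpha,\gamma)$ to $(\alpha^{-1},\gamma^{-1})$ and to $(\gamma^{-1},\alpha^{-1})$, so (ii) is the lifting criterion for coverings.
\end{proof}

We also use \cite[Proposition 3.2]{cat03}: \emph{every antiholomorphic automorphism of a Beauville surface lifts to a $\theta$-map $F$ of $C_1\times C_2$, for some $\theta\in{\rm Aut}(G)$, and $F$ has one of the forms}
\[
F(x,y)=(f_1x,f_2y),\qquad F(x,y)=(f_2y,f_1x).
\]
In the unmixed case $f_1$ and $f_2$ are then $\theta$-maps of curves. Conversely, every such $F$ descends to $S$, and it induces an involution exactly when $F^2\in G$.

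\section{The unmixed case}

\subsection{Existence for linear groups}

\begin{proof}[Proof of Theorem \ref{sl}]
We give two generating pairs of $\SL(2,\F_p)$ such that the orders in one type are prime to those in the other. Then \eqref{free} holds, both for these pairs and for their images in $\PSL(2,\F_p)$. Generation always follows from Lemma \ref{trans}: a transvection and a matrix moving its fixed line generate $\SL(2,\F_p)$.

Let $r$ be an odd prime dividing $p^2-1$, and let $k\ne2$ be the trace of an element of order $r$. The matrices
\[
\mat1101,\qquad\mat10{k-2}1
\]
generate, and their product has trace $k$, so they have type $(p,p,r)$. It remains to find, for some such $r$, a generating pair whose type is prime to $pr$.

If $p+1$ has an odd prime factor, call it $r$. Then $p>7$, and we take
\[
a=\mat{5/2}{-1}10,\quad c=\mat{4/3}00{3/4},\qquad\text{so that}\quad caca^{-1}=\mat1{35/18}01 .
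\]
Thus $a,c$ generate. Since $\tr a=2+\frac12$ and $\tr ac=3+\frac13$, each of $a,c,ac$ has two distinct eigenvalues in $\F_p$. Their orders therefore divide $p-1$, which is prime to $pr$.

Otherwise $p+1$ is a power of $2$, so $p\equiv7\bmod24$, and we let $r=3$. In $\F_p$ we have $2=w^2$ for some $w$, while $3$ is not a square. Take
\[
a=\mat w{-1}10,\quad c=\mat w1{-1}0,\qquad\text{so that}\quad (ac^{-1})^2=\mat1{4w}01 .
\]
Again $a,c$ generate. Both have order $8$, since their squares have trace $0$. The product $ac$ has trace $4$, so its eigenvalues $2\pm\sqrt3\in\F_{p^2}\setminus\F_p$ have norm $1$, and its order divides $p+1$. Hence all three orders are powers of $2$.
\end{proof}

\subsection{Reality for symmetric and alternating groups}

Recall that for $n\ge7$ every automorphism of $\SSS_n$ or $\AAA_n$ is conjugation by an element of $\SSS_n$.

\begin{lem}\label{noswap}
For an unmixed Beauville surface with group $G=\SSS_n$ or $\AAA_n$, $n\ge7$, no $\theta$-map of $C_1\times C_2$ exchanges the factors.
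\end{lem}

\begin{proof}
Choose $g\in G$ of prime order $r$ with a fixed point on $C_1$. If the factors are exchanged, then $\theta(g)$ has a fixed point on $C_2$. We contradict \eqref{free} by showing that $\langle g\rangle$ and $\langle\theta g\rangle$ are conjugate in $G$.

They are conjugate in $\SSS_n$, so it is enough to find an odd permutation normalizing $\langle g\rangle$. If $r=2$, take one of the transpositions of $g$. If $r$ is odd and $g$ has several $r$-cycles, exchange two of them by $r$ transpositions. If $g$ is a single $r$-cycle, write it as $x\mapsto x+1$ on $\Z/r\Z$ and take multiplication by a primitive root, which is an $(r-1)$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
By Lemma \ref{sn}, the pairs \eqref{perm} define a Beauville surface $S$. If $S\cong\bar S$, Lemma \ref{noswap} gives a $\theta$-map of $C(a,c)$ to itself, with $\theta$ inner. Since $a,b,c$ have different cycle types, Lemma \ref{curve} shows that it lies over $z\mapsto\bar z$, and hence that $(a,c)\sim(a^{-1},c^{-1})$. This contradicts Lemma \ref{sn}.
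\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
By Lemma \ref{noswap}, an antiholomorphic automorphism of $S$ lifts to a $\theta$-map $F=f_1\times f_2$. On $\PP^1$ the map $f_i^6$ induces a holomorphic automorphism fixing the three points of $B$, that is, the identity. So $f_i^6$ is an element $h_i$ of $\AAA_n$. Conjugation by either of $h_1,h_2$ is $\theta^6$, and $\AAA_n$ has trivial centre, whence $h_1=h_2$. Thus $F^6$ acts trivially on $S$, and $F^3$ induces an antiholomorphic involution.
\end{proof}

\begin{oss}\rm
In \cite[\S3.3]{bcg} a real structure is excluded on the ground that the square of a certain operation sends $(a,c)$ to $(a,aca^{-1})$ rather than to $(a,c)$. But these pairs are conjugate by $a$. They define the same $G$-covering, so their difference is no obstruction.
\end{oss}

\subsection{Self-conjugate surfaces which are not real}

\begin{proof}[Proof of Theorem \ref{four}]
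Take the permutations \eqref{perm} and $b'=(c'a')^{-1}$. As $n$ is odd, table \eqref{types} below shows that $a,b',c,c'$ are odd and have four different cycle types. Let $\psi$ be the cyclic shift of the coordinates of $G$, and put
\[
u_0=(a,b',c,c'),\qquad u_k=\psi^k(u_0)\quad(k\in\Z/4\Z).
\]
Then $u_2=(c,c',a,b')$. By Lemmas \ref{sn} and \ref{power} the pair $(u_0,u_2)$ generates $G$, and hence so does $(u_1,u_3)$. Set
\[
C_1=C(u_0,u_2),\qquad C_2=C(u_1^{-1},u_3^{-1}).
\]
Write $\Sigma=\Sigma(a,c)$ and $\Sigma'=\Sigma(a',c')=\Sigma(b',c')$. An element with a fixed point on $C_1$ lies in $\Sigma\times\Sigma'\times\Sigma\times\Sigma'$, and one with a fixed point on $C_2$ lies in $\Sigma'\times\Sigma\times\Sigma'\times\Sigma$. Since $\Sigma\cap\Sigma'=\{1\}$, the quotient $S=(C_1\times C_2)/G$ is a Beauville surface.

The shift sends $(u_0,u_2)$ to $(u_1,u_3)$, and $(u_1^{-1},u_3^{-1})$ to $(u_2^{-1},u_0^{-1})$. Lemma \ref{curve}(ii) gives $\psi$-maps $f_1:C_1\to C_2$ and $f_2:C_2\to C_1$. The map $(x,y)\mapsto(f_2y,f_1x)$ descends to $S$, so $S\cong\bar S$.

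Suppose now that $F$ is a $\theta$-map with $F^2\in G$. The commutator subgroup $\AAA_n^4$ of $G$ has trivial centralizer, and $\theta$ permutes its simple factors. So $\theta$ is a permutation of the coordinates followed by conjugation by some $h\in\SSS_n^4$. The local monodromies of $C_1$ and $C_2$ with odd entries are $u_0,u_2,u_1^{-1},u_3^{-1}$. By Lemma \ref{curve}(i), $\theta(u_0)$ therefore has the same sequence of cycle types as some $u_k$. This forces
\[
\theta(g)=h\,\psi^k(g)\,h^{-1}\qquad(g\in G).
\]
Since $\theta^2$ is inner, $k$ is $0$ or $2$. Comparing cycle types again, we see that $F$ maps $C_1$ to itself, over $z\mapsto\bar z$ if $k=0$ and over $z\mapsto-\bar z$ if $k=2$. In both cases Lemma \ref{curve}(ii) gives
\[
(hu_kh^{-1},\,hu_{k+2}h^{-1})\sim(u_k^{-1},u_{k+2}^{-1}).
\]
The first coordinates yield $(a,c)\sim(a^{-1},c^{-1})$ in $\SSS_n$, contrary to Lemma \ref{sn}. Hence $S$ is not real.
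\end{proof}

\section{The mixed case}

\begin{proof}[Proof of Theorem \ref{mix}]
Put
\[
a_1=\mat01{-1}0,\qquad c_1=\mat0{-1}11,\qquad W=\mat0110 .
\]
As $a_1c_1$ is an upper triangular transvection, $(a_1,c_1)$ is a generating pair of $H$ of type $(4,6,p)$. Conjugation by $W$ inverts both its members. Lemma \ref{five} supplies a generating pair $(a_2,c_2)$ of type $(5,5,5)$, inverted by a matrix $X$ of square determinant. Let
\[
a=(a_1,a_2,t^2),\qquad c=(c_1,c_2,t^2).
\]
This pair has type $(20,30,5p)$. The elements $a^{16},c^6$ generate the second factor $H$. Since $H$ is perfect, $\langle a,c\rangle$ then contains the first factor too, and so equals $G^0$.

Let $\varphi$ be conjugation by $t$, and $C=C(a,c)$. The group $G$ acts on $C\times C$ by
\[
g(x,y)=(gx,\varphi(g)y)\quad(g\in G^0),\qquad t(x,y)=(y,t^2x).
\]
An element of prime order in $\Sigma=\Sigma(a,c)$ has exactly one nontrivial $H$-coordinate: the second if the order is $5$, and the first otherwise. Hence $\Sigma\cap\varphi(\Sigma)=\{1\}$, and $G^0$ acts freely. So does $G$, because the square of an element outside $G^0$ lies in $G^0$ and has last coordinate $t^2\ne1$. The quotient $S$ is a mixed Beauville surface.

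Suppose $S\cong\bar S$, and let $F$ be a corresponding $\theta$-map. Composing with $t$ if necessary, we may assume that $F$ preserves the factors. The orders $20,30,5p$ are distinct, so by Lemma \ref{curve} we may compose $F$ with an element of $G^0$ so that $\theta$ inverts $a$ and $c$. As these generate $G^0$, on $G^0$ the map $\theta$ is conjugation by $(W,X,1)$.

Since $\theta(t)\in G^0t$, the automorphism $\theta\varphi\theta^{-1}\varphi^{-1}$ of $G^0$ is inner. On the first factor it is conjugation by $WX^{-1}$. This matrix is therefore a scalar multiple of an element of $H$, and its determinant $-1/\det X$ is a square. That is impossible for $p\equiv3\bmod4$.
\end{proof}

\section{Pairs of generators}

\subsection{Symmetric groups}

Let $n\ge8$ with $n\equiv2\bmod3$. For the permutations \eqref{perm} we have $ca=(1,6,3)(4,2,7,\dots,n)$ and $c'a'=\tau\sigma$. The lengths of the nontrivial cycles are as follows.
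\begin{equation}\label{types}
\begin{array}{c|c|c|c|c|c|c}
a&b&c&a'&b'&c'\ (n\text{ even})&c'\ (n\text{ odd})\\ \hline
2,\,3&3,\,n-4&3,\,n-3&n&n-1&n&\frac{n-1}2,\,\frac{n+1}2
\end{array}
\end{equation}

\begin{lem}\label{sn}
Both pairs \eqref{perm} generate $\SSS_n$, they satisfy \eqref{free}, and $(a,c)\not\sim(a^{-1},c^{-1})$.
\end{lem}

\begin{proof}
The group $\langle a',c'\rangle$ contains $\sigma$ and $\tau$. The two cycles of $c$ have coprime lengths, so conjugating $a^3=(2,6)$ by powers of $c$ gives all transpositions $(i,j)$ with $i\le3<j$. These generate $\SSS_n$.

Within each entry of \eqref{types} the lengths are coprime, so a power of prime order moves exactly the points of one cycle. It thus moves $2$, $3$, $n-4$ or $n-3$ points if it lies in $\Sigma(a,c)$. It moves $n$, $n-1$ or, for odd $n$, $(n\pm1)/2$ points if it lies in $\Sigma(a',c')$. The two lists are disjoint, since an odd $n$ is at least $11$.

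A permutation inverting $a$ and $c$ preserves $\{1,4,5\}$, $\{2,6\}$ and $\{1,2,3\}$. It then fixes $1,2,3$, and cannot invert $(1,2,3)$.
\end{proof}

\begin{lem}\label{power}
Let $G$ be as in Theorem \ref{four}. Suppose that $K\le G$ projects onto each factor $\SSS_n$ and contains an element whose entries have four different cycle types. Then $K=G$.
\end{lem}

\begin{proof}
The kernels of the four projections of $K$ are distinct, since automorphisms of $\SSS_n$ preserve cycle types. They lie in $K^+=K\cap\AAA_n^4$, each with quotient $\AAA_n$. A group maps onto the product of its quotients by finitely many distinct normal subgroups whenever these quotients are nonabelian simple \cite{ha}. So $K^+=\AAA_n^4$, and $K=G$.
\end{proof}

\subsection{Special linear groups}

A \emph{transvection} is an element of order $p$ in $\SL(2,\F_p)$. It is unipotent and fixes exactly one line.

\begin{lem}\label{trans}
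If $u$ is a transvection and $g\in\SL(2,\F_p)$ moves its fixed line, then $\langle u,g\rangle=\SL(2,\F_p)$.
\end{lem}

\begin{proof}
Choose a basis along the fixed lines of $u$ and $gug^{-1}$. As $p$ is prime, the powers of these two elements are all the upper and lower unitriangular matrices. These generate the group, by row reduction.
\end{proof}

The last lemma is needed only for the mixed case. Inverting two matrices by $ac-ca$ is J\o rgensen's device from the theory of Kleinian groups.

\begin{lem}\label{five}
If $p\equiv3\bmod4$ and $p\equiv1\bmod5$, then $\SL(2,\F_p)$ has a generating pair of type $(5,5,5)$ whose members are both inverted by a matrix of nonzero square determinant.
\end{lem}

\begin{proof}
As $\lambda\in\F_p^*$ runs over the elements of order $5$, the number $s=\lambda+\lambda^{-1}$ runs over both roots of $x^2+x-1$. Their product is the nonsquare $-1$, so we can choose $\lambda$ such that $5s$ is a square. The matrices
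\[
a=\mat\lambda10{\lambda^{-1}},\qquad c=\mat{\lambda^{-1}}0{s-2}\lambda
\]
and their product have trace $s$, hence order $5$. Fricke's identity expresses $\tr[a,c]$ as $x^2+y^2+z^2-xyz-2$, where $x,y,z$ are the traces of $a,c,ac$. It gives
\begin{equation}\label{fricke}
\tr[a,c]=3s^2-s^3-2=2-5s .
\end{equation}
So $X=ac-ca$ has determinant $2-\tr[a,c]=5s$. The matrices $X,Xa,Xc$ have trace $0$, so each has square $-5s$. It follows that $X$ inverts $a$ and $c$.

A common eigenvector of $a$ and $c$ would be killed by $X$, so there is none. By Lemma \ref{trans} it remains to show that $p$ divides the order of $K=\langle a,c\rangle$. If it does not, the Schur--Zassenhaus theorem lifts $K$ successively to each $\SL(2,\Z/p^j\Z)$, and so to an isomorphic subgroup of $\SL(2,\Z_p)$. The lifts of $a,c,ac$ have order $5$, so each has as its trace the unique root $\hat s\in\Z_p$ of $x^2+x-1$ above $s$. By \eqref{fricke}, their commutator has trace $2-5\hat s$. This cannot be a sum of two roots of unity, because it has the algebraic conjugate $2+5(1+\sqrt5)/2>2$. So the commutator has infinite order, a contradiction.
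\end{proof}

\end{document}
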